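\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{\bf On the construction of interacting local fields\\ in the bulk of D$p$-brane geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the near horizon geometries of D$p$ branes with $1\le p\le4$, we construct local bulk scalar fields from the boundary operators to first order in $1/N$, and determine exactly when this can be done. We assume neither conformal symmetry nor an interacting bulk equation of motion. For non-extremal couplings, local fields exist if and only if the Taylor coefficients of the boundary form factors, divided by explicit gamma functions, are the values of a single polynomial. The fields are then given by a closed formula and are unique up to local redefinitions. The condition is automatic in a conformal theory. We give non conformal examples, local on the boundary, in which it fails.
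\end{abstract}

\section{Introduction}

The Maldacena conjecture for D$p$ branes \cite{maldacena,imsy} suggests that fields in the near horizon geometry can be built from operators of the gauge theory. Such fields should commute at spacelike separation in the bulk. This is a stronger requirement than locality on the boundary, since the separation may be purely radial. We ask what it demands of the boundary theory once interactions are included.

At leading order in $1/N$, fields in $AdS$ were constructed in \cite{bdhm,bklt}. Bena \cite{bena} computed the transfer function of that construction, extended the construction to D$p$ branes, and checked locality for the D3 and D2 branes. He expected locality to persist at order $1/N$, and left that calculation open. The free construction has since been developed much further \cite{dr,hkll,morrison}, including for general two-point functions \cite{nebabu}.

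There are two established approaches to interactions. One starts from a known bulk equation of motion and solves it with a Green's function \cite{kll,hmps}. This works on general backgrounds, but takes local bulk dynamics as input. The other starts from the boundary and adds double-trace operators until the unwanted commutators cancel \cite{kll,kl}. In this way Kabat and Lifschytz \cite{kl}, whose work is the closest to ours, derived bulk equations of motion at order $1/N$ from CFT correlators. Locality in $AdS$ has also been recast as a complete set of sum rules \cite{lp}. This second approach rests on conformal symmetry, which fixes a scalar three-point function up to a number.

For $p\ne3$ there is only a scaling similarity \cite{kst,bm}, and the three-point function contains a free function of two variables. A particular form for it was proposed in \cite{bmp}. To our knowledge, it has not been determined which forms admit local bulk fields. We solve this problem for scalar fields. The answer is a non conformal, three-point counterpart of the relation between local vertices and polynomial Mellin amplitudes \cite{hpps,penedones}, with the vertex derived from the commutators.

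In chapter 2 we set up the free fields and the Green's functions. In chapter 3 we include interactions and state the result. Chapter 4 constructs the fields, and chapter 5 proves that there are no others. Chapter 6 compares the conformal and non conformal cases. The proofs borrow three classical tools: the Peierls form of the commutator \cite{peierls}, Dyson's treatment of causal commutators \cite{dyson}, and retarded functions \cite{glz,steinmann}.

\section{Construction of free fields and of the Green's functions}

We first put the leading order construction in a form that covers all the branes at once. As in \cite{bena}, we take the scaling geometry to be the whole bulk and treat each Kaluza-Klein mode as a separate field. Let $d=p+1$ and
\begin{equation}
z=\frac{2g_{YM}N^{1/2}}{5-p}\,U^{-(5-p)/2},\qquad
\sigma=\frac{7-p}{5-p},\qquad \nu=\sigma+\frac{2l}{5-p},
\label{dp}
\end{equation}
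where $U$ is the usual radial coordinate \cite{imsy}. The metric along $X=(z,x)$ is conformal to $dz^2+dx^2$, with $dx^2=-dt^2+d{\bf x}^2$. So $X_1$ and $X_2$ are spacelike separated when $(z_1-z_2)^2+(x_1-x_2)^2>0$.

A minimally coupled scalar $\Phi$ with angular momentum $l$ has Lagrangian proportional to $z^{1-2\sigma}[(\partial\Phi)^2+(\nu^2-\sigma^2)\Phi^2/z^2]$. Writing $\Phi=z^{\sigma+\nu}\psi$, its equation becomes
\begin{equation}
P\psi=0,\qquad P=H-\Box,\qquad H=-z^{-2}D(D+2\nu),\qquad D=z\partial_z .
\end{equation}
The boundary operator is $O(x)=\psi(0,x)$. Its two-point function is proportional to $(x^2)^{-\Delta}$ with $\Delta=d/2+\nu$. From now on $d\ge2$ and $\nu>0$ are arbitrary, so $AdS_{d+1}$ is included.

Bulk test functions $f$ are Schwartz functions of $(z,x)$ that are even in $z$. They are paired with fields using the measure $z^{2\nu+1}dz\,d^dx$ on $z\ge0$, for which $P$ is symmetric. Evenness imposes the normalizable boundary condition. The Hankel transform is an automorphism of the even Schwartz functions and turns $H$ into multiplication by $m^2$ \cite{zemanian}.

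At boundary momentum $k=(\omega,{\bf k})$ we have $P=H+k^2$. We write $k^2=-m^2$ for timelike $k$ and $k^2=\kappa^2$ for spacelike $k$. The regular and the decaying radial solutions are
\begin{equation}
u(z)=\sum_{n\ge0}\frac{(k^2z^2/4)^n}{n!\,(\nu+1)_n}
=\Gamma(\nu+1)\Big(\frac2{mz}\Big)^{\nu}J_\nu(mz),\qquad
v(z)=\Big(\frac{\kappa}{2z}\Big)^{\nu}\frac{K_\nu(\kappa z)}{\Gamma(\nu+1)} .
\end{equation}
Fix a smooth function $\chi(k^2)$ equal to $1$ for $k^2\le1$ and to $0$ for $k^2\ge2$.

\medskip\noindent{\bf Lemma 1.} {\it The formula
\begin{equation}
\hat\psi(z,k)=\chi(k^2)\,u(z)\,\hat o(k)
\label{transfer}
\end{equation}
is a bijection between tempered solutions of $P\psi=0$ and tempered distributions $o(x)=\psi(0,x)$ with spectrum in $k^2\le0$.}

\medskip\noindent{\it Proof.} An even Schwartz function of $m$ is the restriction to $\mu\ge0$ of a Schwartz function of $\mu=m^2$. The Hankel-Fourier transform of $\psi$ is therefore a tempered distribution in $(\mu,k)$ supported in $\mu\ge0$. It is annihilated by $\mu+k^2$ exactly when it equals $\delta(\mu+k^2)\hat o(k)$, and the support condition becomes $k^2\le0$. Transforming back gives (\ref{transfer}). \hfill$\square$

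\medskip
The same proof works in the presence of spectator variables. Applied to the large $N$ operator $O^{(0)}$, equation (\ref{transfer}) is the free bulk field of \cite{bena}.

The Green's function of $H+\kappa^2$ is $G(z,z')=u(z_<)v(z_>)$. For ${\rm Re}\,\kappa\ge0$, the standard bounds on Bessel functions give
\begin{equation}
|G(z,z')|\le c\,z_>^{-2\nu}(1+|\kappa|z_>)^{\nu}\,e^{-|z-z'|{\rm Re}\,\kappa}.
\label{Gbound}
\end{equation}
Setting $\kappa^2={\bf k}^2-(\omega\pm i0)^2$ gives the retarded and advanced inverses $R$ and $A$ of $P$. The energy identity for $P$ has no flux through $z=0$, so $Rf$ and $Af$ are supported in the causal future and past of the support of $f$. Put $E=R-A$. The function $Ef$ is smooth, with bounded derivatives.

A boundary test function $h(x)$ placed at depth $z$ defines a source $h^z$, which pairs with a field to give $\int h(x)\psi(z,x)\,d^dx$. We abbreviate $h^0$ to $h$. By (\ref{Gbound}),
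\begin{equation}
|Rh^z(z',x')|+|Ah^z(z',x')|\le \|h\|\;z'^{-2\nu}(1+z')^{\nu}
\label{Rbound}
\end{equation}
uniformly in $z\ge0$, where $\|h\|$ is a Schwartz seminorm. Both functions are continuous in $z$ for $z'>0$. For $z=0$, each application of $z'\partial_{z'}$ changes the bound only by a factor $1+z'$ and a change of seminorm. The discontinuity of $v$ gives
\begin{equation}
Eh(z,x)=\int\frac{d^dk}{(2\pi)^d}\,e^{ikx}\,e(k)\,u(z)\,\hat h(k),\qquad
e(k)=\frac{i\pi\,{\rm sgn}(\omega)\,\theta(-k^2)\,m^{2\nu}}{4^\nu\,\Gamma(\nu+1)^2}.
\label{Eh}
\end{equation}

The commutator of $O^{(0)}$ is proportional to $e(k)$. With a suitable normalization of $O$, Lemma 1 then gives
\begin{equation}
[\psi(X_1),\psi(X_2)]=-iE(X_1,X_2).
\end{equation}
This is locality at leading order.

\section{Interactions}

Let $\lambda=1/N$, and consider finitely many hermitian scalar operators with diagonal two-point functions. At order $\lambda$ the problem splits into independent problems, one for each triple of species. We fix a triple, whose members need not be distinct. An argument $1$, $2$ or $3$ stands for a point together with its species, and permutations move both.

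\subsection*{The boundary theory}

To this order $O=O^{(0)}+\lambda O^{(1)}$, where $O^{(1)}$ is normal ordered and quadratic in the free operators. We specify such an expression by its double commutator,
\begin{equation}
b(1;2,3)=-[[O^{(1)}(1),O^{(0)}(2)],O^{(0)}(3)] .
\end{equation}
This is a real tempered distribution, symmetric in $2,3$, with spectrum in $k_2^2,k_3^2\le0$. Every three-point Wightman function $\lambda W$ can be represented in this way: take $O^{(1)}$ to contain one creation and one annihilation operator, with $b(1;2,3)=W(2,1,3)+W(3,1,2)$. The full operators satisfy
\begin{equation}
[[O(1),O(2)],O(3)]=-\lambda\,C(1,2,3),\qquad C(1,2,3)=b(1;2,3)-b(2;1,3),
\end{equation}
up to order $\lambda^2$. We make four assumptions.

\begin{enumerate}
\item[(B1)] $C$ is Poincar\'e invariant. For $d=2$ we include parity.
\item[(B2)] $C$ is homogeneous of degree $\gamma-2d-\nu_1-\nu_2-\nu_3$ for some $\gamma$. With
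\begin{equation}
w=\gamma+\nu_1+\nu_2+\nu_3,\qquad \alpha_a=\tfrac12w-\nu_a,
\end{equation}
the triple is non-extremal, meaning that $\alpha_1,\alpha_2,\alpha_3>0$.
\item[(B3)] $C$ vanishes when $x_1-x_2$ is spacelike.
\item[(B4)] For Schwartz $h_1,h_2$, the Fourier transform of $C(h_1,h_2,\cdot)$ is locally integrable.
\end{enumerate}

Assumption (B4) holds if the order $\lambda$ commutator creates a normalizable state from the vacuum, because the spectral measure $m^{2\nu}dm^2$ is absolutely continuous.

A conformal theory has $\gamma=d/2$. For a D$p$ brane, the cubic terms of the supergravity action scale like the quadratic ones \cite{kst,bm}. A typical term is $z^{-1-2\sigma}\Phi_1\Phi_2\Phi_3$, which equals $z^{w-1}\psi_1\psi_2\psi_3$ with
\begin{equation}
\gamma=\sigma=\frac d2+\frac{(p-3)^2}{2(5-p)} .
\end{equation}
For the modes (\ref{dp}) this gives $\alpha_1=\sigma+(l_2+l_3-l_1)/(5-p)$. Rotational symmetry requires $l_1\le l_2+l_3$, so every allowed triple of these modes is non-extremal.

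When $k_1$ is spacelike and $k_2,k_3$ are timelike, we define the {\it form factor} $F$ by
\begin{equation}
C(h_1,h_2,h_3)=\int\frac{d^dk_2\,d^dk_3}{(2\pi)^{2d}}\;
\hat h_1(k_1)\hat h_2(k_2)\hat h_3(k_3)\;e_2(k_2)\,e_3(k_3)\,F,\qquad k_1=-k_2-k_3 .
\end{equation}
Up to normalization, it is the matrix element of $O_1$ at spacelike momentum between one-particle states. There is one form factor for each choice of the spacelike leg.

\subsection*{The bulk fields}

We look for fields $\Psi=\psi+\lambda\psi^{(1)}$ with $\psi^{(1)}$ quadratic. As before, $\psi^{(1)}$ is specified by a real tempered distribution
\begin{equation}
B(1;2,3)=-[[\psi^{(1)}(1),\psi(2)],\psi(3)],
\end{equation}
symmetric in $2,3$ and annihilated by $P_2$ and $P_3$. The double commutator of $\Psi$ is $-\lambda T$, where
\begin{equation}
T(1,2,3)=B(1;2,3)-B(2;1,3).
\label{T}
\end{equation}
The order $\lambda$ part of $[\Psi(1),\Psi(2)]$ is linear in $\psi$, so it vanishes exactly where $T(1,2,\cdot)$ does. We say that the $\Psi$ are {\it local bulk fields} if three conditions hold.

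\begin{enumerate}
\item[(L1)] $B$ is continuous in $z_1\ge0$, as a distribution in the other variables, and equals $b$ at $z_1=z_2=z_3=0$. In other words, $\Psi(0,x)=O(x)$.
\item[(L2)] $T$ has the invariance and homogeneity stated in (B1) and (B2).
\item[(L3)] $T$ vanishes when $X_1$ and $X_2$ are spacelike separated in the bulk.
\end{enumerate}

A {\it vertex polynomial} is a real polynomial $Q(D_1,D_2,D_3)$ which is symmetric under the exchange of legs of the same species. With $D_a$ acting on the $a$-th factor, it defines
\begin{equation}
V_Q(f_1,f_2,f_3)=\int dz\,d^dx\;z^{w-1}\,Q(D_1,D_2,D_3)\,f_1f_2f_3 .
\end{equation}
Integration by parts replaces $Q$ by $q(D_2,D_3)=Q(-w-D_2-D_3,D_2,D_3)$. The corresponding source for the first field is
\begin{equation}
\cJ_1=s\,z^{2\alpha_1-2}\,q(D_2,D_3):\!\psi_2\psi_3\!:\;,
\label{source}
\end{equation}
where $s=\frac12$ if species $2$ and $3$ coincide, and $s=1$ otherwise.

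\medskip\noindent{\bf Theorem.} {\it Assume (B1)--(B4). Local bulk fields exist if and only if there is a vertex polynomial $Q$ such that
\begin{equation}
F=F_Q\equiv\int_0^\infty dz\;z^{w-1}\,Q(D_1,D_2,D_3)\;v_1(z)\,u_2(z)\,u_3(z),
\label{criterion}
\end{equation}
and likewise, with the same $Q$, for the other choices of spacelike leg. In that case:
\begin{enumerate}
\item[(a)] $Q$ is unique modulo $D_1+D_2+D_3+w$.
\item[(b)] A local field is given, independently of the choice of $\chi$, by
\begin{equation}
\hat\Psi(z,k)=\chi\,u(z)\,\hat O(k)+\lambda\int_0^\infty dz'\,z'^{2\nu+1}
\big[G(z,z')-\chi\,u(z)v(z')\big]\,\hat{\cJ}(z',k).
\label{field}
\end{equation}
\item[(c)] The other local fields are exactly $\Psi_1+\lambda L$, where $L$ is a finite real linear combination of the operators $z^{2\alpha_1+2j}\,\Box^j\,D_2^{\,n_2}D_3^{\,n_3}\!:\!\psi_2\psi_3\!:$ with $j,n_2,n_3\ge0$.
\end{enumerate}
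Moreover, every vertex polynomial arises from boundary data obeying (B1)--(B4).}

\medskip
In the second term of (\ref{field}) we may replace $\psi$ by $\chi uO$, with an error of order $\lambda^2$. The formula therefore expresses $\Psi$ through the full boundary operators alone.

The criterion can also be stated without a bulk integral. Expand $u_2$ and $u_3$, and use
$\int_0^\infty z^{\mu-1}K_\nu(\kappa z)\,dz=2^{\mu-2}\kappa^{-\mu}\,\Gamma(\frac{\mu-\nu}2)\Gamma(\frac{\mu+\nu}2)$.
For $m_2+m_3<\kappa$ the sum and the integral converge absolutely, and we get
\begin{equation}
\begin{split}
F_Q={}&\frac{\Gamma(\alpha_1)\Gamma(w/2)}{4\,\Gamma(\nu_1+1)}\Big(\frac2\kappa\Big)^{2\alpha_1}
\sum_{n_2,n_3\ge0}q(2n_2,2n_3)\\
&\times\frac{(\alpha_1)_{n_2+n_3}\,(w/2)_{n_2+n_3}}{n_2!\,n_3!\,(\nu_2+1)_{n_2}(\nu_3+1)_{n_3}}
\Big(-\frac{m_2^2}{\kappa^2}\Big)^{n_2}\Big(-\frac{m_3^2}{\kappa^2}\Big)^{n_3}.
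\end{split}
\label{series}
\end{equation}
Thus $F$ must be analytic in $m_2^2,m_3^2\ge0$, and its Taylor coefficients, with the displayed factors removed, must be a polynomial in $n_2,n_3$. A polynomial is determined by these values, which proves (a).

Both halves of the remaining proof use the following computation.

\medskip\noindent{\bf Lemma 2.} {\it Let $V(f_1,f_2,f_3)=\int dz\,d^dx\,z^{w-1}\cQ(D,z\partial_x)f_1f_2f_3$, where $\cQ$ is a polynomial in the $D_a$ and the $z\partial_{x_a}$, with explicit powers of $z$ placed on the left. Suppose that $B$ obeys (L1) and that
\begin{equation}
T(Pf_1,f_2,f_3)=V(f_1,Ef_2,Ef_3).
\label{eom}
\end{equation}
Then $F=\int_0^\infty dz\,z^{w-1}\cQ(D,izk)\,v_1u_2u_3$.}

\medskip\noindent{\it Proof.} If $f_1$ has compact spacelike spectrum, then $Gf_1$ is a test function and $PGf_1=f_1$. Hence $T(f_1,f_2,f_3)=V(Gf_1,Ef_2,Ef_3)$. Integrate by parts to remove all derivatives from the first leg, and let each $f_a$ concentrate at $z=0$ with profile $h_a(x)$.

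The left side tends to $C(h_1,h_2,h_3)$. On the right we use (\ref{Eh}) and $G(z,0)=v(z)$. By (\ref{Gbound}), the radial integrand is uniformly $O(z^{2\alpha_1-1})$ at small $z$ and exponentially small at large $z$, so dominated convergence applies. Since $\alpha_1>0$, the integration by parts can then be undone with no boundary term. \hfill$\square$

\section{Locality in the bulk -- the construction}

Suppose that (\ref{criterion}) holds. We first build a local field from $Q$, then show that its boundary value has the same double commutator as $O$, and finally correct it so that its boundary value is $O$ itself.

\subsection*{A local field for each vertex}

Solving $P\psi^{(1)}=\cJ$ with zero Cauchy data at $t=0$ gives
\begin{equation}
B_Q(f_1;f_2,f_3)=V_Q\big(\theta(t)Af_1+\theta(-t)Rf_1,\;Ef_2,\;Ef_3\big).
\label{BQ}
\end{equation}
If $f_1$ has compact support, so does the integrand, and its extent grows linearly as the support of $f_1$ moves away from the origin. The integral is thus polynomially bounded, and $B_Q$ is tempered.

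Now take $f_1=h^{z_1}$ and write $V_Q$ in terms of $q$. By (\ref{Rbound}) the integrand is $O(z^{2\alpha_1-1})$ near $z=0$, uniformly in $z_1$. So $B_Q$ is continuous in $z_1\ge0$. Call its boundary value $b_Q$, and define $C_Q$ and $T_Q$ accordingly.

The vertex is symmetric and contains no time derivatives, so the step functions pass through it. We also have
\begin{equation}
A\otimes E-E\otimes A=R\otimes E-E\otimes R=A\otimes R-R\otimes A .
\label{AR}
\end{equation}
The two step functions therefore add up to $1$ in (\ref{T}), leaving the Peierls form
\begin{equation}
T_Q(f_1,f_2,f_3)=V_Q(Af_1,Rf_2,Ef_3)-V_Q(Rf_1,Af_2,Ef_3).
\label{peierls}
\end{equation}
This expression has the symmetries required by (L2). If the supports of $f_1$ and $f_2$ are spacelike separated, the past of one does not meet the future of the other, so both terms vanish. This is (L3). Since $APf=RPf=f$, equation (\ref{eom}) holds with $V=V_Q$. By Lemma 2, the form factors of $C_Q$ are the $F_Q$.

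It follows that $C_Q$ obeys (B1)--(B3). To check (B4), integrate by parts in (\ref{BQ}) to free the third leg of derivatives. This gives
\begin{equation}
C_Q(h_1,h_2,h_3)=\int dz\,d^dx\;\rho\,Eh_3 ,
\end{equation}
where $\rho$ is $z^{w-1}$ times a polynomial in $D_1,D_2$ applied to (\ref{AR}) on $h_1\otimes h_2$. The first form of (\ref{AR}) shows that $\rho=O(z^{2\alpha_1-1}+z^{2\alpha_2-1})$ near $z=0$. The last form shows that $\rho$ has compact support when $h_1$ and $h_2$ do, and its $L^1$ norm grows at most polynomially with their separation. A partition of unity then gives $\rho\in L^1$ for all Schwartz $h_1,h_2$. Since $|u|\le1$ at timelike momenta, (\ref{Eh}) shows that the Fourier transform in the third argument is $e_3(k)$ times a bounded function. This proves (B4), and the last sentence of the theorem.

\subsection*{The form factors determine the commutator}

The next lemma is a first order analogue of the theorem that a local field with no spacelike momenta is a generalized free field \cite{greenberg}.

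\medskip\noindent{\bf Lemma 3.} {\it Two boundary double commutators that obey (B1), (B3), (B4) and have the same form factors are equal.}

\medskip\noindent{\it Proof.} Write their difference as $Y(1,2,3)=y(1;2,3)-y(2;1,3)$. Let $h_1$ have compact spacelike spectrum. The second term then drops out, so $Y(h_1,h_2,h_3)$ is symmetric in $2,3$. It vanishes if $k_2$ or $k_3$ is spacelike, and by hypothesis it vanishes if both are timelike. By (B4), applied first to leg 2 and then to leg 3, nothing is concentrated on the light cones. Thus $Y=0$ whenever $k_1$ is spacelike. By antisymmetry, $Y=0$ whenever $k_2$ is spacelike.

Let $\hat h_3$ be supported within distance $\epsilon$ of a timelike momentum. Go to its rest frame, where it is $(-M,{\bf 0})$. We take $M>2\epsilon$; the case $M<-2\epsilon$ follows by reversing $\omega$. The distribution $g(x)=Y(x,0,h_3)$ is supported in $x^2\le0$. Its Fourier transform vanishes on
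\begin{equation}
\Omega=\{|\omega|<|{\bf k}|\}\cup\{|\omega-M|<|{\bf k}|-2\epsilon\}.
\end{equation}

Following Dyson \cite{dyson}, let $\mathcal U(k,\xi)$ be the Fourier transform of $g(x)\cos(\xi\sqrt{-x^2})$. It satisfies
\begin{equation}
(\partial_\omega^2-\nabla_{\bf k}^2-\partial_\xi^2)\,\mathcal U=0,\qquad
\mathcal U|_{\xi=0}=\hat g,\qquad \partial_\xi\mathcal U|_{\xi=0}=0 .
\end{equation}
By Holmgren's theorem, $\mathcal U$ vanishes near $\Omega\times\{0\}$. A solution of the wave equation that vanishes near a timelike segment vanishes in the open double cone spanned by that segment (\cite{hormander}, Theorems 8.6.5 and 8.6.8).

Put $c=M/2-\epsilon>0$, and let $\bf n$ be a unit vector. For large $r$, the set $\Omega$ contains the segment ${\bf k}=r{\bf n}$, $-r<\omega<r+2c$. As $r\to\infty$, the double cones of these segments exhaust the region $|\omega-c|<c+{\bf k}\cdot{\bf n}$, with $\xi$ arbitrary. The regions for $\bf n$ and $-\bf n$ together cover the slab $|\omega-c|<c$. So $\mathcal U$ has zero Cauchy data, and $g=0$.

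By translation invariance, $Y$ vanishes for all timelike $k_3$. It also vanishes for spacelike $k_3$, and (B4) gives $Y=0$. \hfill$\square$

\subsection*{The field in terms of boundary operators}

Lemma 3 gives $C=C_Q$. The difference $y=b-b_Q$ is therefore symmetric in $1,2$, and hence totally symmetric. In particular all three of its momenta satisfy $k_a^2\le0$. By Lemma 1 it extends to a totally symmetric bulk distribution $\tilde y$ annihilated by $P_1$, $P_2$ and $P_3$. Set
\begin{equation}
B=B_Q+\tilde y .
\end{equation}
Its boundary value is $b$. Since $\tilde y$ cancels in (\ref{T}), we have $T=T_Q$. Thus (L1)--(L3) hold, and local fields exist.

It remains to derive (\ref{field}). The field just constructed is tempered and satisfies $P\Psi=\lambda\cJ$ and $\Psi(0,x)=O(x)$. On $k^2\ge1$ the operator $P$ is invertible, so $(1-\chi)\hat\Psi=\lambda(1-\chi)G\hat{\cJ}$. On $k^2\le2$ we use instead the kernel
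\begin{equation}
G(z,z')-u(z)v(z')=\theta(z-z')\,\big[u(z')v(z)-u(z)v(z')\big],
\label{volterra}
\end{equation}
which evolves radially inward from the boundary, as in \cite{kll,hmps}.

This kernel solves an initial value problem in $z$, so it is entire in $k^2$. On $k^2\le2$ at fixed $z$, the Bessel bounds and Cauchy's estimate bound it and its $k$-derivatives by $z'^{-2\nu}$ times a polynomial in $k$. Applied to $\hat{\cJ}$, it gives a solution of the radial equation with source $\hat{\cJ}$ that is $O(z^{2\alpha_1})$ at the boundary. No nonzero homogeneous solution tends to zero there. Hence $\chi\hat\Psi$ equals $\chi u\hat O$ plus $\lambda\chi$ times this solution. Adding the two parts gives (\ref{field}) for any $\chi$, and proves (b).

\section{Locality in the bulk -- the converse}

Now suppose that local bulk fields exist. We extract a vertex from their commutators. From (\ref{T}), the distribution $T$ is antisymmetric in $1,2$ and satisfies
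\begin{equation}
T(1,2,3)+T(2,3,1)+T(3,1,2)=0,\qquad P_3T=0,\qquad P_1P_2T=0 .
\label{jacobi}
\end{equation}

\subsection*{The vertex is local}

We first check that $T$ can be multiplied by step functions of time. Put $\varepsilon_a=({\bf k}_a^2+m_a^2)^{1/2}$, where $m_a$ is the Hankel variable. On the support of the Hankel-Fourier transform of $T$, we have $|\omega_3|=\varepsilon_3$, and either $|\omega_1|=\varepsilon_1$ or $|\omega_2|=\varepsilon_2$. Time translation invariance gives $\sum\omega_a=0$. So every frequency is bounded by $\varepsilon_1+\varepsilon_2+\varepsilon_3$. After smearing in the spatial variables, $T$ is therefore a smooth and polynomially bounded function of $t_1,t_2,t_3$.

With $\theta_{ab}=\theta(t_a-t_b)$, we can now define the retarded function
\begin{equation}
r(1;2,3)=\theta_{12}\theta_{23}\,T(1,2,3)+\theta_{13}\theta_{32}\,T(1,3,2).
\end{equation}
On the support of $T(1,2,3)$, the point $X_2$ is causally related to $X_1$, by (L3). By the first identity in (\ref{jacobi}), $X_3$ is causally related to $X_1$ or to $X_2$. Together with the step functions, this shows that $r$ is supported where both $X_2$ and $X_3$ lie in the causal past of $X_1$.

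The function $r$ is symmetric in $2,3$, and obeys the relation of Glaser, Lehmann and Zimmermann \cite{glz},
\begin{equation}
r(1;2,3)-r(2;1,3)=\theta_{13}\,T(1,3,2)-\theta_{23}\,T(2,3,1).
\label{glz}
\end{equation}
For $t_1>t_2>t_3$ this is the first identity in (\ref{jacobi}). For $t_1>t_3>t_2$ both sides equal $T(1,3,2)$. If $t_3$ is the latest time, both sides vanish. The remaining orderings follow by exchanging $1$ and $2$.

On the right of (\ref{glz}), $P_2$ annihilates the first term and $P_1$ the second. Hence
\begin{equation}
V=P_1P_2P_3\,r
\end{equation}
is totally symmetric. On its support, each of the three points then lies in the causal past of each of the others. So $V$ is supported at $X_1=X_2=X_3$.

Since $V$ is also translation invariant in $x$, on $z>0$ it has a unique locally finite expansion
\begin{equation}
V(f_1,f_2,f_3)=\sum_{\beta_2,\beta_3}\int dz\,d^dx\;g_{\beta_2\beta_3}(z)\,f_1\,\partial^{\beta_2}f_2\,\partial^{\beta_3}f_3 .
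\label{expansion}
\end{equation}
Here $\beta_2,\beta_3$ are multi-indices and the coefficients are distributions. By (L2), replacing each $f_a(X)$ by $f_a(X/\ell)$ multiplies $V$ by $\ell^{d+w}$. So each coefficient is a constant times $z^{w-1+|\beta_2|+|\beta_3|}$. Local finiteness near $z=1$ shows that only finitely many of the constants are nonzero.

Because $w>0$, the resulting integral converges for test functions that reach $z=0$. It could differ from $V$ by terms supported at $z=0$. Such a term with $n$ derivatives scales as $\ell^{d-n}$, which is not $\ell^{d+w}$, so there are none. Thus $V$ has the form assumed in Lemma 2. We choose the polynomial $\cQ$ to be symmetric in identical legs.

\subsection*{The vertex gives the equation of motion}

Take compactly supported test functions, with $f_2$ and $f_3$ supported at earlier times than $f_1$. The difference $T(1,2,3)-T(1,3,2)=T(3,2,1)$ is annihilated by $P_1$. Therefore
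\begin{equation}
r(Pf_1;f_2,f_3)=T(Pf_1,f_2,f_3).
\end{equation}

Let $\zeta(t)$ be smooth, equal to $1$ until after the support of $f_1$, and zero at late times. Then $\zeta Rf_a$ is a test function. The function $P\zeta Rf_a$ differs from $f_a$ only at times later than the support of $f_1$, and these do not contribute to $r$. Hence
\begin{equation}
r(Pf_1;f_2,f_3)=V(f_1,\zeta Rf_2,\zeta Rf_3)=V(f_1,Ef_2,Ef_3).
\end{equation}
The last step uses the locality of $V$ and the fact that $Af_2$ and $Af_3$ vanish near the support of $f_1$. This is (\ref{eom}) for early $f_2,f_3$.

Both sides of (\ref{eom}) are unchanged if we add $P\varphi$ to $f_2$ or $f_3$, with $\varphi$ a test function. Any compactly supported $f$ can be moved to early times in this way: subtract $P(\zeta'Af)$, where $\zeta'(t)$ rises from $0$ to $1$ at an early time. So (\ref{eom}) holds for all compactly supported test functions, and by continuity for all test functions. Lemma 2 now gives
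\begin{equation}
F=\int_0^\infty dz\;z^{w-1}\,\cQ(D,izk)\,v_1u_2u_3 .
\label{Fraw}
\end{equation}
Since $V$ is symmetric, the same $\cQ$ gives the form factors for all three legs.

\subsection*{Reduction to a vertex polynomial}

The step functions singled out a frame, so $\cQ$ need not be Lorentz invariant. However, $F$ and the mode functions are invariant. We may therefore replace $\cQ(D,izk)$ in (\ref{Fraw}) by $\cQ(D,iz\Lambda k)$ for any Lorentz transformation $\Lambda$. The dependence on $\Lambda$ is polynomial, so the same holds in the complexified Lorentz group.

Average over its compact subgroup $SO(d)$, or $O(2)$ when $d=2$. There are two independent momenta, so the averaged polynomial depends only on their scalar products. By momentum conservation it is a real polynomial in the $D_a$ and the $z^2k_a^2$, still symmetric in identical legs.

For $\phi=u$ or $\phi=v$, the radial equation reads $z^2k^2\phi=D(D+2\nu)\phi$. Iterating it gives
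\begin{equation}
(z^2k^2)^nD^j\phi=(D-2n)^j\prod_{i=0}^{n-1}(D-2i)(D-2i+2\nu)\,\phi .
\label{reduce}
\end{equation}
Applying this on each leg turns $\cQ$ into a vertex polynomial $Q$. The rule is the same for $u$ and $v$, so one $Q$ serves for all three form factors. This proves that (\ref{criterion}) is necessary. Assumptions (B3) and (B4) were not needed in this direction.

\subsection*{Uniqueness of the field}

Let $\Psi'$ be any local field. Equation (\ref{eom}) says that $P\Psi'_1=\lambda\cJ'$, where $\cJ'$ is $z^{2\alpha_1-2}$ times a polynomial in $D$ and $z\partial_x$ applied to $:\!\psi_2\psi_3\!:$. By (L2) this source is Lorentz covariant, so the averaging above leaves it unchanged. We can then eliminate $k_2^2$ and $k_3^2$ by (\ref{reduce}).

What remains is a sum of terms $(k_1^2)^nZ_n$, where $Z_n$ is $z^{2\alpha_1-2+2n}$ times a polynomial in $D_2,D_3$ applied to $:\!\psi_2\psi_3\!:$. For $n\ge1$,
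\begin{equation}
(k_1^2)^nZ_n=P\big[(k_1^2)^{n-1}Z_n\big]-(k_1^2)^{n-1}HZ_n ,
\end{equation}
and $HZ_n$ has the form of a $Z_{n-1}$. By induction $\cJ'=\cJ''+PL$. Here $L$ is as in (c), and $\cJ''$ has the form (\ref{source}) for some polynomial $q''$.

Since $\alpha_1>0$, the operator $L$ vanishes at the boundary. So $\Psi'_1-\lambda L$ has boundary value $O_1$ and source $\cJ''$. Lemma 2 and (\ref{series}) give $q''=q$. The derivation of (\ref{field}) then shows that $\Psi'_1-\lambda L=\Psi_1$.

Conversely, any such $L$ is a covariant local Wick polynomial that vanishes at the boundary. Adding it preserves (L1)--(L3). This proves (c) and completes the proof of the theorem.

\section{The conformal and the non conformal case}

In a conformal theory $\gamma=d/2$ and $\alpha_1=(\Delta_2+\Delta_3-\Delta_1)/2$. For spacelike $k_1$, Gillioz (\cite{gillioz}, equations (36), (37) and (46)) found that the Wightman function is
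\begin{equation}
\frac{m_2^{2\nu_2}\,m_3^{2\nu_3}\,\kappa^{-2\alpha_1}}
{\Gamma(\alpha_2)\Gamma(\alpha_3)\Gamma(\nu_2+1)\Gamma(\nu_3+1)}\;
F_4\Big(\alpha_1,\frac w2;\,\nu_2+1,\nu_3+1;\,-\frac{m_2^2}{\kappa^2},-\frac{m_3^2}{\kappa^2}\Big),
\label{conformal}
\end{equation}
times the OPE coefficient and a nonzero constant symmetric in the three legs. Here $F_4$ is the Appell function. Dividing by $e_2e_3$ gives (\ref{series}) with a constant polynomial,
\begin{equation}
Q\;\propto\;\frac{1}{\Gamma(w/2)}\prod_{a=1}^3\frac{\Gamma(\nu_a+1)}{\Gamma(\alpha_a)} .
\end{equation}
The constant is the same for each choice of spacelike leg, so the criterion holds automatically. This recovers the scalar construction of \cite{kll,kl}, for all non-extremal triples with $\nu_a>0$.

With scaling alone, every vertex polynomial is allowed. For a single species, the independent ones are the monomials in $D_1D_2+D_2D_3+D_3D_1$ and $D_1D_2D_3$. The number of independent form factors of degree at most $n$ is therefore the number of pairs $i,j\ge0$ with $2i+3j\le n$.

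The simplest example for the D2 brane has $l=0$ and $Q=1$. Then $\nu=\gamma=5/3$, and the theorem gives
\begin{equation}
F\propto\kappa^{-10/3}\,F_4\Big(\frac53,\frac{10}3;\,\frac83,\frac83;\,-\frac{m_2^2}{\kappa^2},-\frac{m_3^2}{\kappa^2}\Big),
\qquad \cJ=\tfrac12\,z^{4/3}:\!\psi^2\!:\;.
\end{equation}
The proposal of \cite{bmp} is to take a conformal correlator in the fractional dimension $2\sigma$ and integrate over the extra directions. This sets the extra momenta to zero, and so corresponds to constant $Q$ with $\gamma=\sigma$. It passes the test of bulk locality, but is not singled out by it.

We close with two examples that fail the test. Both have one species, with $\nu$ as in (\ref{dp}) and with $\gamma=\sigma$, $p\ne3$.

The first is the pure power law $W=\prod_{a<b}(x_{ab}^2)^{-\delta}$, with the Wightman $i\epsilon$ prescription. It is Poincar\'e invariant, local on the boundary, and obeys the spectral condition. Scaling fixes $2\delta=\Delta-\frac13(\sigma-\frac d2)$. Its Fourier transform is the conformal expression (\ref{conformal}) for operators of dimension $2\delta$. After division by $e_2e_3$, its form factor at small masses and fixed $\kappa$ is a nonzero multiple of
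\begin{equation}
(m_2m_3)^{-\frac23(\sigma-\frac d2)}.
\end{equation}
This is unbounded, whereas every $F_Q$ is bounded there. So for $p\ne3$ this three-point function admits no local bulk field.

The second example has the right behavior at small masses. Take
\begin{equation}
Q=c^{D_1}+c^{D_2}+c^{D_3},\qquad c>1,
\end{equation}
where $c^Df(z)=f(cz)$. This vertex couples fields at the same $x$ and at different depths. The estimates following (\ref{BQ}) and the proof of Lemma 2 still apply, with a rescaling of $z$ in place of integration by parts. The vertex is local in $x$, so (\ref{peierls}) vanishes when $x_1-x_2$ is spacelike. The boundary data therefore obey (B1)--(B4). Their form factor is analytic, and near $m_2=m_3=0$ it is given by (\ref{series}) with
\begin{equation}
q(2n_2,2n_3)=c^{2n_2}+c^{2n_3}+c^{-w-2n_2-2n_3}.
\end{equation}
This is not a polynomial. By the theorem, no covariant double-trace correction makes the bulk field local.

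\section{Conclusions}

We have obtained two results. The first is the formula (\ref{field}) for interacting bulk fields in terms of boundary operators, with a proof that two such fields commute at bulk spacelike separation to order $1/N$. For scalar couplings, it completes the construction begun in \cite{bena}, for all $1\le p\le4$.

The second is the converse. Bulk locality by itself forces a cubic vertex with finitely many derivatives, and this vertex can be read off from the boundary through (\ref{series}). In a conformal theory this places no restriction on non-extremal scalar three-point functions. Without conformal symmetry it reduces a function of two variables to a polynomial.

Our statements concern the commutators of scalar fields at first order in $1/N$. We have not treated gauge or gravitational dressing, extremal triples, or locality along the sphere. We have also not asked which vertices extend to a complete unitary theory. The D0 brane has no spacelike boundary momenta and would need a different criterion.

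\end{document}
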